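# Decay and horizon instability for perturbations of Reissner–Nordström spacetimes in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the master equations for coupled gravitational and electromagnetic perturbations of Reissner–Nordström black holes in dimension $D\ge5$. Adapting the physical-space currents used by Giorgi and Wan on extremal Kerr, we prove Morawetz estimates for all $0<|Q|\le M$. In the extremal case we use them to compute the late-time behaviour of transversal derivatives along the event horizon. We find an instability stronger than the one known in four dimensions. For $D\ge6$, a first derivative of a master quantity and a component of the linearized curvature grow polynomially. For $D\ge8$, so does the non-degenerate energy, in time average. The initial data are smooth and supported away from the horizon.

## 1. Introduction

The Reissner–Nordström solution of the Einstein–Maxwell equations in dimension $D=n+2$ is
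$$g=-f\,dt^2+f^{-1}dr^2+r^2g_{\mathbb S^n},\qquad f=1-\frac{2M}{\rho}+\frac{Q^2}{\rho^2},\qquad \rho=r^{n-1}.$$
Kodama and Ishibashi [KI1] reduced its linear perturbations to gauge-invariant master quantities satisfying
$$\partial_t^2\Phi-\partial_x^2\Phi+V\Phi=0,\qquad dx=f^{-1}dr .\tag{1.1}$$
The potential depends on the *mode*, by which we mean an angular frequency $\ell$ together with a type: tensor $\mathsf T$, vector $\mathsf V_\pm$ or scalar $\mathsf S_\pm$.

For $D=4$, decay holds in the sub-extremal range $|Q|<M$ [Gi]. At extremality, decay away from the horizon coexists with the Aretakis instability along it [Ar, Ap]. For $D\ge5$, to our knowledge, no decay estimate has been established for the coupled perturbations of a charged black hole, and their growth along an extremal horizon has not been determined. The potentials take negative values, and the conservation laws behind the Aretakis instability are absent for most modes.

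In this paper we address both questions. We assume $n\ge3$, write $'=\partial_x$ and $\langle x\rangle=(1+x^2)^{1/2}$, place $x=0$ at the photon sphere, and set
$$\lambda=\ell(\ell+n-1),\qquad j=\frac{\ell}{D-3},\qquad V_0=\frac f{r^2}.$$
All solutions are real and arise from smooth data compactly supported in $x$ at $t=0$. Their conserved energy is
$$E=\int_{\mathbb R}\big((\partial_t\Phi)^2+\Phi'^2+V\Phi^2\big)\,dx .$$

When $|Q|=M$, each mode has a *weight* $h>0$, which solves $h(h-1)=\lim_{x\to-\infty}x^2V$:

| type | $\mathsf S_-$ | $\mathsf T$ | $\mathsf S_+$ | $\mathsf V_\pm$ |
|---|---|---|---|---|
| $h$ | $j$ | $j+1$ | $j+2$ | the root larger than $1$ |

It also has a positive static solution $\phi$ which decays at infinity and satisfies $\phi/|x|^h\to1$ at the horizon (Section 3.3). We call a mode *exceptional* if $|Q|=M$, its type is $\mathsf S_-$, and $2\le\ell<D-3$.

**Theorem 1.1.** *Let $D\ge5$, $0<|Q|\le M$ and $0<\delta<1$. Every solution of (1.1) tends to zero as $t\to\infty$, uniformly on compact sets of $x$. Moreover the following hold, with $C=C(n,M,Q,\delta)$ independent of the mode.*

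*(i) If the mode is not exceptional, then $\int\big((\partial_t\Phi)^2+\Phi'^2+\lambda V_0\Phi^2\big)dx\le CE$ for all $t$, and*
$$\int_0^\infty\!\!\int_{\mathbb R}\langle x\rangle^{-1-\delta}\Big[\Phi'^2+\frac{\Phi^2}{\langle x\rangle^2}+\frac{x^2}{\langle x\rangle^2}\big((\partial_t\Phi)^2+\lambda V_0\Phi^2\big)\Big]dx\,dt\le CE.\tag{1.2}$$

*(ii) If the mode is exceptional and $q=\phi\,(\Phi/\phi)'$, then $E=\int\big((\partial_t\Phi)^2+q^2\big)dx$ and*
$$\int_0^\infty\!\!\int_{\mathbb R}\langle x\rangle^{-1-\delta}\big((\partial_t\Phi)^2+q^2\big)dx\,dt\le CE.\tag{1.3}$$
*For these modes no bound of the form $\int_0^\infty\int_{-1}^1\Phi^2\,dx\,dt\le C'E$ holds for all data.*

For the next statement we use the coordinates $(v,r)$, $v=t+x$, which are regular at the horizon $r=r_+$.

**Theorem 1.2.** *Let $D\ge5$ and $|Q|=M$. For any mode, let $\mathcal I=\int\phi\,\partial_t\Phi\,dx$ at $t=0$, and let $k\ge0$ be an integer. If $k<h$, then $\partial_r^k\Phi(v,r_+)\to0$ as $v\to\infty$. If $k>h$, then*
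$$\lim_{v\to\infty}v^{h-k}\,\partial_r^k\Phi(v,r_+)=\frac{\sqrt\pi\;h(h+1)\cdots(h+k-1)}{2^h\,\Gamma(h+\frac12)\,\Gamma(1-h)}\Big(-\frac{(n-1)^2}{2r_+^2}\Big)^k\,\mathcal I .\tag{1.4}$$

The limit is non-zero exactly when $\mathcal I\ne0$ and $h$ is not an integer. Modes with non-integer weight exist in every dimension $D\ge5$. The strongest effects occur at low angular frequency.

**Corollary 1.3.** *Let $|Q|=M$, $2\le\ell<D-3$ and $\mathcal I\neq0$.*

*(a) For type $\mathsf S_-$, the quantity $\Phi$ decays along the horizon, while $\partial_r\Phi(v,r_+)\sim c\,v^{1-j}$ with $c\ne0$.*

*(b) For type $\mathsf S_-$ and any $r_1>r_+$, there is $c>0$ such that, for all large $R$,*
$$\frac1R\int_R^{2R}\!\!\int_{r_+}^{r_1}(\partial_r\Phi)^2\,dr\,dv\ \ge\ c\,R^{1-2j}.$$
*In particular the non-degenerate energy is unbounded if $\ell<(D-3)/2$. Such modes exist for all $D\ge8$.*

*(c) For type $\mathsf T$, with tensor harmonic $\mathbb T_{AB}$, the linearized Riemann tensor satisfies $\delta R_{rArB}=(c+o(1))\,v^{1-j}\,\mathbb T_{AB}$ along the horizon, with $c\neq0$.*

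Except for (c), our results concern the master quantities. We do not reconstruct the metric in a particular gauge, and we make no nonlinear claim. When $h$ is an integer, (1.4) gives only an upper bound.

### 1.1 Previous works

In four dimensions, Giorgi [Gi] proved linear stability in the full sub-extremal range. Aretakis [Ar] discovered the horizon instability for scalar waves on the extremal background. Conserved quantities for the coupled system were found in [LMRT], and Apetroaie [Ap] proved decay, non-decay and blow-up for that system. In [Ar, Ap] growth starts with second or higher transversal derivatives of the scalar or Regge–Wheeler unknowns, and in [Ap] an extreme curvature component is shown not to decay.

In higher dimensions, Ishibashi and Kodama [IK] proved mode stability for $Q=0$. For $Q\ne0$ they settled all types except $\mathsf S_-$, which they handled for $D\le5$ [KI1, KI2]. Numerical evidence for $D\le11$ is given in [KZ]. Quantitative results are available on uncharged backgrounds: Schlue [Sc] treats scalar waves, Martini [Ma] treats Maxwell fields, and Hung, Keller and Wang [HKW] prove boundedness of the master quantities for all $D$ and decay for $D\le6$.

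Murata [Mu] found horizon conservation laws in higher dimensions, under a spectral condition on the near-horizon geometry. Horowitz, Kolanowski and Santos [HKS] studied the near-horizon exponents of static perturbations for $D\ge5$. Growth of the form $v^{k-h}$ was predicted by matched asymptotic expansions in [CGZ, GZ], and the use of a Laplace transform in Section 5 follows those works. Rigorous results of this kind for scalar equations are due to Gajic [Ga1, Ga2]. See [FGW] for scalar waves on strongly charged extremal Kerr–Newman.

The weight suggested by the near-horizon geometry is the larger root of the indicial equation, which is at least $\frac12$. For $j<\frac12$, Theorem 1.2 shows that the *smaller* root governs the dynamics. This is the source of the energy growth in Corollary 1.3(b).

### 1.2 Overview of the result

We start from the method of Giorgi and Wan [GW], who extended a construction of Stogin [St] to extremal Kerr. It has two ingredients. The radial multiplier is factored as $zu$ and paired with a Lagrangian weight proportional to $zu'$, so that the time derivative drops out of the bulk. The zeroth-order term is then made positive by a one-form solving a Riccati inequality, with no use of the redshift.

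The Riccati inequality enters first, to show that $E$ is positive. For extremal modes of type $\mathsf S_-$ it becomes an equality, and this identifies $\phi$ and $h$ explicitly.

In [GW, St] the function $z$ is the geodesic potential. At bounded angular frequency we take instead $z=\phi_*^{-2}$, where $\phi_*$ is a static solution recessive at one end. This gives a current which needs no sign condition on $V$ in a compact region. Adding the currents associated to the two ends controls the solution. Exceptional modes are reduced to this case by a Darboux transformation, in the spirit of [Ch].

To prove Theorem 1.2, we view the region near the horizon as a half-line with a Neumann boundary datum. The Morawetz estimate shows that at late times this datum contributes only through its time integral, which is $\mathcal I$. What remains is a low-frequency limit for an ordinary differential equation.

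Section 2 describes the background, and Section 3 contains the master equations and the Hardy inequality. The Morawetz estimates are proved in Section 4 and the horizon instability in Section 5. Appendix A gives the local decay asserted in Theorem 1.1.

## 2. Reissner–Nordström spacetime

We record the behaviour of the metric at the two ends of the exterior region and at the photon sphere.

### 2.1 The manifold and the metric

Set $\xi=\rho-M$ and $\kappa=\sqrt{M^2-Q^2}$, so that $\rho^2f=\xi^2-\kappa^2$. The exterior region is $\xi>\kappa$, and $x$ ranges over $\mathbb R$ there. The metric extends across the horizon in the form
$$g=-f\,dv^2+2\,dv\,dr+r^2g_{\mathbb S^n}.$$

At infinity $x\sim r$. If $|Q|<M$, then $f$ decays exponentially as $x\to-\infty$. If $|Q|=M$, then as $r\to r_+$,
$$f\sim\alpha(r-r_+)^2,\qquad x\sim-\frac1{\alpha(r-r_+)},\qquad x^2V_0\to\frac1{(n-1)^2},\qquad\text{where }\alpha=\frac{(n-1)^2}{r_+^2}.\tag{2.1}$$

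### 2.2 Trapped null geodesics

The geodesic potential satisfies
$$V_0'=-\frac{2f\,\mathcal T}{r^3\rho^2},\qquad \mathcal T=\rho^2-(n+1)M\rho+nQ^2 .$$
At the horizon $\mathcal T=-(n-1)\kappa\rho\le0$, and in the extremal case $\mathcal T=(\rho-M)(\rho-nM)$. Hence $\mathcal T$ has exactly one root in the exterior, and this root is simple. It is the photon sphere $x=0$. Inspecting the two ends, we obtain
$$-xV_0'\ge cx^2\quad(|x|\le1),\qquad \frac{fV_0}r+\frac{V_0}{\langle x\rangle}\le C|V_0'|\quad(|x|\ge1).\tag{2.2}$$

## 3. Preliminaries

Section 3.1 states the potentials and Section 3.2 introduces the currents. In Section 3.3 we prove positivity of the energy and construct the static solutions.

### 3.1 The master equations

Let $m=\lambda-n=(\ell-1)(\ell+n)$, and let $b_+<0<b_-$ be the roots of
$$mb^2-n(n+1)Mb-n^2Q^2=0.\tag{3.1}$$
The potentials of [KI1] can be written as
$$V=\frac{G''}{G}+V_0\,\mathcal U,\tag{3.2}$$
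with $G$ and $\mathcal U$ as follows.

| type | $G$ | $\mathcal U$ |
|---|---|---|
| $\mathsf T$ | $r^{n/2}$ | $\lambda$ |
| $\mathsf V_\pm$ | $r^{-n/2}$ | $m+\rho^{-1}\Big((n^2-1)M\pm\sqrt{(n^2-1)^2M^2+2n(n-1)mQ^2}\Big)$ |
| $\mathsf S_\pm$ | $\dfrac{r^{n/2}}{\rho+b_\pm}$ | $\lambda\Big(1-\dfrac{2(n-1)}n\dfrac{b_\pm}{\rho+b_\pm}\Big)$ |

These are the formulas (52), (60) and (74)–(77) of [KI2]. The functions $H_\pm$ appearing there are constant multiples of $1+b_\pm/\rho$.

We take $\ell\ge2$, and for $\mathsf V_+$ and $\mathsf S_+$ we also allow $\ell=1$, where $m=0$. By (3.1), $|b_+|\le nQ^2/((n+1)M)<M$ and $|b_\pm|\le C/\ell$.

It follows that $V=V_0\mathcal V$, where $\mathcal V$ is a rational function of $\rho$, regular up to the horizon and at infinity. It satisfies
$$|\mathcal V-\lambda|+|r\partial_r\mathcal V|\le C\ell,\qquad \mathcal V(\infty)=\nu^2-\tfrac14,\qquad \nu=\ell+\tfrac{n-1}2\ge2.\tag{3.3}$$

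If $|Q|=M$, then $b_-=nM/(\ell-1)$ and $b_+=-nM/(\ell+n)$. In that case $\mathcal V=\mathcal U=(n-1)^2h(h-1)$ at the horizon, with $h$ as in the introduction.

### 3.2 The vectorfield method

Given a positive function $\phi(x)$, not necessarily a static solution, put
$$W=\phi'/\phi,\qquad U=V-\phi''/\phi,\qquad p=\partial_t\Phi,\qquad q=\Phi'-W\Phi .$$
Twisted derivatives such as $q$ are used systematically in [HW]. Equation (1.1) becomes
$$\partial_tp=q'+Wq-U\Phi,\qquad \partial_tq=p'-Wp,\tag{3.4}$$
and integration by parts gives
$$\int(\Phi'^2+V\Phi^2)\,dx=\int(q^2+U\Phi^2)\,dx.\tag{3.5}$$

**Lemma 3.1.** *For functions $F,w,y$ of $x$, let*
$$P^t=-Fpq-wp\Phi,\qquad P^x=\tfrac12F(p^2+q^2-U\Phi^2)+wq\Phi+y\Phi^2 .$$
*Then $\mathcal K:=\partial_tP^t+\partial_xP^x$ is given by*
$$\begin{aligned}\mathcal K={}&\big(\tfrac12F'+FW-w\big)p^2+\big(\tfrac12F'-FW+w\big)q^2+(w'+2y)\,q\Phi\\&+\big(y'+2Wy+(w-FW)U-\tfrac12(FU)'\big)\Phi^2 .\end{aligned}$$

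*Proof.* Differentiate, and substitute (3.4) and $\Phi'=q+W\Phi$. ∎

The functions $F$, $w$, $y$ play the roles of the vectorfield, the Lagrangian weight and the one-form in [GW]. We write
$$\|\Phi\|_*^2=\int\big(\Phi'^2+\langle x\rangle^{-2}\Phi^2\big)dx.$$
If $F$ is bounded and $|w|+|FW|\le C\langle x\rangle^{-1}$, then
$$\Big|\int P^t\,dx\Big|\le C\big(\|p\|_{L^2}^2+\|\Phi\|_*^2\big).\tag{3.6}$$
A cutoff argument shows that $C_c^\infty$ is dense among functions of finite $\|\cdot\|_*$ norm. We also recall the elementary Hardy inequality
$$\|\Phi\|_*^2\le C\int\Phi'^2\,dx+C\int_{-1}^1\Phi^2\,dx.\tag{3.7}$$

### 3.3 The global Hardy inequality and boundedness of the energy

We call an end $x\to\pm\infty$ of a smooth potential:

- *repulsive* if $x^2V\to c>0$ and $x^3V'\to-2c$;
- *short range* if $|V|+|xV'|=O(|x|^{-3})$.

We call $V$ *admissible* if each end is of one of these kinds and, for some $c>0$,
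$$\int(\Phi'^2+V\Phi^2)\,dx\ge c\,\|\Phi\|_*^2\qquad\text{for all }\Phi\in C_c^\infty .\tag{3.8}$$

**Lemma 3.2.** *Suppose each end of $V$ is repulsive or short range, and that $U\ge0$ for some $\phi>0$. If $U\not\equiv0$, or if $\phi^{-2}$ is integrable at one end, then $V$ is admissible.*

*Proof.* Denote the quantity (3.5) by $\mathcal E$, and let $\psi=\Phi/\phi$. Then $\mathcal E=\int\phi^2(\psi'^2+U\psi^2)$. Under either hypothesis $\mathcal E$ controls $\psi^2$ at some point of a fixed interval. Hence it controls $\int_K\Phi^2$ for every compact $K$.

For each $\epsilon>0$ we have $V\ge-\epsilon\langle x\rangle^{-2}$ outside a compact set. So (3.7) gives $\|\Phi\|_*^2\le C_\epsilon\mathcal E+C\epsilon\|\Phi\|_*^2$, and we take $\epsilon$ small. ∎

**Lemma 3.3.** *The potential of every non-exceptional mode is admissible. If $|Q|=M$, the modes of type $\mathsf S_-$ have the static solution*
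$$\phi=\mathrm{const}\cdot\frac{r^{n/2}}{(\rho+b_-)(\rho-M)^{j}}.\tag{3.9}$$

*Proof.* For all types other than $\mathsf S_-$ we take $\phi=G$, as in [KI1]. Then $U=V_0\mathcal U>0$. This is evident except for $\mathsf V_-$. There the inequality $\sqrt{A^2+B}\le A+B/(2A)$, together with $\rho\ge M\ge|Q|$, gives $\mathcal U\ge m/(n+1)$.

For $\mathsf S_-$, write $b=b_-$ and $\sigma=\rho+b$, and take $\phi=G\psi_0$ with $\psi_0=\xi^{-j}$. Since $\partial_x=(n-1)fr^{n-2}\partial_\rho$,
$$\begin{aligned}\frac{\phi''}{\phi}-\frac{G''}G&=(n-1)^2V_0\,\frac{\sigma^2}{\psi_0}\,\partial_\rho\Big(\frac{\xi^2-\kappa^2}{\sigma^2}\partial_\rho\psi_0\Big)\\&=(n-1)^2V_0\Big[j(j-1)-\frac{j(j+1)\kappa^2}{\xi^2}+\frac{2j(\xi^2-\kappa^2)}{\sigma\xi}\Big].\end{aligned}$$
Using $\lambda=(n-1)^2j(j+1)$ and $\sigma-\xi=M+b$, we find
$$U=(n-1)^2\,j\,V_0\Big[\frac{(j+1)\kappa^2}{\xi^2}+\frac{2\kappa^2}{\sigma\xi}+\frac2\sigma\Big(M-\frac{\ell-1}n\,b\Big)\Big].\tag{3.10}$$
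At $b=nM/(\ell-1)$, the left side of (3.1) equals $n^2\kappa^2$. Hence $b_-\le nM/(\ell-1)$, with equality when $\kappa=0$. Thus $U>0$ if $|Q|<M$, and $U\equiv0$ if $|Q|=M$. In the latter case $\phi$ is comparable to $|x|^j$ near the horizon, so $\phi^{-2}$ is integrable there when $j\ge1$.

It remains to check the ends, using (2.1) and (3.3). The right end is always repulsive. The left end is short range if $|Q|<M$ or $h=1$, and repulsive if $|Q|=M$ and $h>1$. Lemma 3.2 now applies. ∎

By (3.3), there is $\ell_0\ge n$ such that $\frac12\lambda V_0\le V\le2\lambda V_0$ for $\ell\ge\ell_0$. We use (3.7) for these modes, and Lemma 3.3 for the finitely many others. This gives
$$\|\partial_t\Phi\|_{L^2}^2+\|\Phi\|_*^2+\lambda\int V_0\Phi^2\,dx\le CE\tag{3.11}$$
uniformly over all non-exceptional modes. For exceptional modes, (3.5) gives $E=\int(p^2+q^2)\,dx$.

**Static solutions.** Let $V$ be admissible. Standard ODE theory provides a solution $\phi_R$ of $\phi''=V\phi$ which is recessive at the right end:

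- at a short range end, $\phi_R\to1$ and $\phi_R'=O(x^{-2})$;
- at a repulsive end, $x\phi_R'/\phi_R\to-\gamma/2$, where $\gamma>0$ and $\frac\gamma2(\frac\gamma2+1)=\lim x^2V$.

In all our applications the ends are regular singular points in the variable $\rho$, so this also follows from the Frobenius method. We define $\phi_L$ in the same way at the left end.

If $\phi_R$ vanished at some $x_1$, then $\phi_R\mathbf 1_{x>x_1}$ would have finite $\|\cdot\|_*$ norm and zero energy, contradicting (3.8). The same argument applies to $\phi_L$, and to $\phi_R$ itself if it were a multiple of $\phi_L$. So $\phi_L$ and $\phi_R$ can be taken positive, and they are linearly independent.

Now let $|Q|=M$. For type $\mathsf S_-$ we let $\phi$ be (3.9). For the other types we let $\phi=\phi_R$; here $h>1$, the two behaviours at the horizon are $|x|^h$ and $|x|^{1-h}$, and the latter is that of $\phi_L$. In all cases, after normalization,
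$$\frac{\phi}{|x|^h}\to1\ \text{ and }\ \frac{x\phi'}\phi\to h\quad(x\to-\infty),\qquad \phi\sim\mathrm{const}\cdot x^{\frac12-\nu}\quad(x\to+\infty).\tag{3.12}$$

## 4. Morawetz estimates

In Section 4.1 we obtain an estimate with a compactly supported error. We remove the error at fixed angular frequency in Section 4.2, and at large angular frequency in Section 4.3. Exceptional modes are treated in Section 4.4.

### 4.1 The radial current

Set
$$\mathcal M=\langle x\rangle^{-1-\delta}\big(\Phi'^2+\langle x\rangle^{-2}\Phi^2\big).$$
In Lemma 3.1 choose $\phi=1$, $F=\int_0^x\langle\tilde x\rangle^{-1-\delta}d\tilde x$, $w=\frac12F'$ and $y=\frac14F''$. Then
$$\mathcal K=F'\Phi'^2+F''\Phi\Phi'+\tfrac14F'''\Phi^2-\tfrac12FV'\Phi^2 .$$
For large $|x|$ we have $F'F'''-F''^2\sim(1+\delta)|x|^{-4-2\delta}$, so the first three terms form a positive definite form there. Hence, with $c,C,R_0$ depending only on $\delta$,
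$$\mathcal K\ge c\,\mathcal M-\tfrac12FV'\Phi^2-C\,\mathbf 1_{|x|\le R_0}\Phi^2.\tag{4.1}$$

To recover the time derivative we use $\phi=1$, $F=0$, $w=-w_T$ and $y=\frac12w_T'$. This gives
$$\mathcal K=w_T\big(p^2-\Phi'^2-V\Phi^2\big)+\tfrac12w_T''\Phi^2.\tag{4.2}$$

### 4.2 A construction of Stogin type

**Proposition 4.1.** *If $V$ is admissible, then solutions of (1.1) satisfy*
$$\int_0^\infty\!\!\int_{\mathbb R}\big(\mathcal M+\langle x\rangle^{-1-\delta}p^2\big)dx\,dt\le C(V,\delta)\,E .$$

*Proof.* At a repulsive end, $-FV'\ge0$ for large $|x|$. At a short range end, $FV'=O(x^{-4})$. In view of (3.6), (4.1) and (4.2) with $w_T=\langle x\rangle^{-1-\delta}$, it therefore suffices to prove
$$\int_0^T\!\!\int_{-R}^R\big(p^2+\Phi'^2+\Phi^2\big)dx\,dt\le C_RE\tag{4.3}$$
for all large $R$, uniformly in $T$.

Apply Lemma 3.1 with $\phi=\phi_R$, so that $U=0$. Put $z=\phi_R^{-2}$ and $a=z'/z=-2W$. Then
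$$\mathcal K=\big(\tfrac12(F'-aF)-w\big)p^2+\big(\tfrac12(F'+aF)+w\big)q^2+(w'+2y)q\Phi+(y'-ay)\Phi^2 .$$

*Step 1: the region $x>R$.* If the right end is short range, take $w=y=0$ and $F=z(R)\exp\int_R^x|a|$. Then $F$ is bounded and $\mathcal K\ge0$.

Suppose the right end is repulsive. The Riccati equation $W'=V-W^2$ gives
$$xa\to\gamma,\qquad x^2a'\to-\gamma,\qquad x^3a''\to2\gamma .$$
For small $\eta,\epsilon>0$ define $\theta=(1+\epsilon z^\eta)^{-1}\in(0,1)$ and
$$u=\theta^{1/\eta},\qquad F=zu,\qquad w=\tfrac12zu',\qquad y=-\tfrac14(1-\theta)(\theta a^2-a')F .$$
Then $0<F\le\epsilon^{-1/\eta}$, and
$$\theta'=-\eta a\theta(1-\theta),\qquad F'=a\theta F,\qquad w=-\tfrac12a(1-\theta)F .$$
The coefficient of $p^2$ vanishes, and that of $q^2$ equals $a\theta F$. The other two coefficients are
$$w'+2y=-\big(1+\tfrac\eta2\big)\theta(1-\theta)a^2F,\qquad y'-ay=\tfrac14(1-\theta)FN,$$
where
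$$N=a(1-\theta-\eta\theta)(\theta a^2-a')+\eta\theta(1-\theta)a^3-2\theta aa'+a''.$$
Completing the square,
$$\mathcal K=a\theta F\Big(q-\tfrac12\big(1+\tfrac\eta2\big)(1-\theta)a\Phi\Big)^2+\tfrac14(1-\theta)F\Big[N-\big(1+\tfrac\eta2\big)^2\theta(1-\theta)a^3\Big]\Phi^2 .$$
At $\eta=0$ the square bracket equals $a''-(1+\theta)aa'$. In general it equals
$$x^{-3}\big(2\gamma+(1+\theta)\gamma^2+O(\eta)+o(1)\big)\qquad\text{as }x\to\infty,$$
uniformly in $\theta\in[0,1]$. We can therefore fix $\eta$ small and $R$ large, *independently of $\epsilon$*, so that $\mathcal K\ge0$ for $x>R$.

*Step 2: the region $x<R$.* Let $A=\max_{|x|\le R+1}|a|$. Take $w=y=0$ and $F=c_0(x+R+1)_+e^{Ax}$, with $c_0$ chosen so that $F(R-)=\frac12z(R)$. Then $\mathcal K\ge0$ for $x<R$, and
$$\mathcal K\ge\tfrac12c_0e^{Ax}(p^2+q^2)\qquad\text{on }(-R,R).$$

*Step 3: the interface.* In both cases of Step 1, at $x=R+$ we have $F=z(R)+O(\epsilon)$ and $w,y=O(\epsilon)$. For small $\epsilon$, the jump of $P^x$ at $R$ therefore satisfies
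$$[P^x]\ge\tfrac18z(R)(p^2+q^2)-C\epsilon(q^2+\Phi^2)\ge-C\epsilon\,\Phi^2 .$$
Integrate over $[0,T]\times\mathbb R$ and use (3.6) and (3.8). Writing $q_R$ for $q$, we get
$$\int_0^T\!\!\int_{-R}^R(p^2+q_R^2)\,dx\,dt\le C_\epsilon E+C\epsilon\int_0^T\Phi(t,R)^2dt,\tag{4.4}$$
where $C$ is independent of $\epsilon$ and $T$.

*Step 4: the two ends combined.* Reflecting in $x$, we obtain (4.4) for $q_L=\Phi'-(\phi_L'/\phi_L)\Phi$, with $\Phi(t,-R)$ on the right side. Since $\phi_L$ and $\phi_R$ are independent,
$$q_R-q_L=\Big(\frac{\phi_L'}{\phi_L}-\frac{\phi_R'}{\phi_R}\Big)\Phi$$
is a nowhere vanishing multiple of $\Phi$. Hence $q_L^2+q_R^2\ge c(\Phi'^2+\Phi^2)$ on $[-R,R]$. The right side, integrated in $x$, controls $\Phi(t,\pm R)^2$. Adding the two estimates and taking $\epsilon$ small proves (4.3). ∎

Together with Lemma 3.3, this proves (1.2) for any finite set of non-exceptional modes.

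### 4.3 Large angular frequencies

Write
$$V'=\lambda V_0'+(\mathcal V-\lambda)V_0'+fV_0\,\partial_r\mathcal V .$$
Let $F$ be as in Section 4.1. By (2.2) and (3.3), for large $\ell$,
$$-FV'\ge2c\lambda\frac{x^2}{\langle x\rangle^3}V_0-C\ell|x|\mathbf 1_{|x|\le1}\ge c\lambda\frac{x^2}{\langle x\rangle^3}V_0-C\,\mathbf 1_{|x|\le1}.$$
Thus (4.1) becomes
$$\mathcal K\ge c\,\mathcal M+c\lambda\frac{x^2}{\langle x\rangle^3}V_0\Phi^2-C\,\mathbf 1_{|x|\le R_0}\Phi^2,\tag{4.5}$$
with constants independent of $\ell$.

Let $\zeta$ be a cutoff equal to $1$ on $[-R_0,R_0]$ and supported in $[-2R_0,2R_0]$. Then
$$\int\zeta^2\Phi^2=-2\int x\zeta\Phi\,(\zeta\Phi)'\le\frac C\ell\int_{-2R_0}^{2R_0}\big(\Phi'^2+\Phi^2+\lambda x^2\Phi^2\big).$$
So for large $\ell$ the last term of (4.5) is absorbed after integration in $x$. The boundary terms are controlled by (3.6) and (3.11).

Finally, (4.2) with $w_T=x^2\langle x\rangle^{-3-\delta}$ bounds the time derivative in (1.2) by $E$ and the terms already estimated. This proves Theorem 1.1(i).

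### 4.4 The exceptional modes

Let $0<j<1$ and let $\phi$ be (3.9), so that $U=0$. Define
$$\chi=-\phi^{-1}\int_x^\infty\phi\,\partial_t\Phi\,d\tilde x .$$
By (3.4), $\partial_tp=\phi^{-1}(\phi q)'$. It follows that
$$\chi'+W\chi=p,\qquad\partial_t\chi=q,\qquad\partial_t^2\chi-\chi''+\widetilde V\chi=0,\qquad\widetilde V=\phi\,(1/\phi)''.$$

Like $V$, the potential $\widetilde V$ is $V_0$ times a rational function of $\rho$ which is regular at both ends. By (3.12), $x^2\widetilde V$ tends to $j(j+1)$ on the left and to $(\nu-\frac12)(\nu-\frac32)$ on the right. So both ends are repulsive. The positive static solution $1/\phi$ has inverse square $\phi^2$, which is integrable at $+\infty$. By Lemma 3.2, $\widetilde V$ is admissible.

At $t=0$, the function $\chi$ vanishes for large positive $x$ and is a multiple of $1/\phi$ for large negative $x$. Thus $\|\chi\|_*<\infty$, and the energy of $\chi$ is $\int(q^2+p^2)\,dx=E$. By density and finite speed of propagation, Proposition 4.1 applies to $\chi$. Since $|W|\le C\langle x\rangle^{-1}$, this proves (1.3).

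For the last assertion of Theorem 1.1(ii), let $\zeta$ be a cutoff equal to $1$ on $[-1,1]$. Take the data $\Phi=\phi\,\zeta(x/R)$ and $\partial_t\Phi=0$. Then
$$E=R^{-2}\int\phi^2\,\zeta'(x/R)^2dx\le CR^{2j-1}.$$
On the other hand $\Phi=\phi$ for $|x|\le R-t$, so $\int_0^\infty\int_{-1}^1\Phi^2\ge cR$. Since $j<1$, the ratio of the two is unbounded as $R\to\infty$. ∎

## 5. The horizon instability

Throughout this section $|Q|=M$, the mode is fixed, and $\phi$ is the static solution in (3.12). Constants may depend on the solution. We reduce the problem to a half-line in Section 5.1 and compute its low-frequency limit in Section 5.2. Theorem 1.2 and Corollary 1.3 are proved in Sections 5.3 and 5.4.

### 5.1 Reduction to a half-line

In the coordinates $(v,r)$, equation (1.1) reads
$$2\partial_v\partial_r\Phi+\partial_r(f\partial_r\Phi)=r^{-2}\mathcal V\Phi .\tag{5.1}$$
Fix $x_0<0$ to the left of the support of the data. In $t\ge0$, the solution vanishes for $v\le x_0$. It extends smoothly to the horizon, where (5.1) is regular. We set
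$$H_k(v)=\partial_r^k\Phi(v,r_+),\qquad\mathcal A(t)=\int_{x_0}^\infty\phi\,\partial_t\Phi\,dx .$$
We note from (3.12) that
$$\phi(x)\le C\phi(\tilde x)\qquad\text{for }\tilde x\le x\le x_0.\tag{5.2}$$

**Lemma 5.1.** *We have $|\Phi|\le C\langle v\rangle^{1/2}$ for $t\ge0$ and $x\le x_0$, and $\partial_vH_0\in L^2(\mathbb R)$. Moreover*
$$\mathcal A\in L^2(0,\infty),\qquad\mathcal A(0)=\mathcal I,\qquad(\phi q)(t,x_0)=-\partial_t\mathcal A(t).$$

*Proof.* By (3.4), $\partial_t(p^2+q^2)=2(pq)'$. Hence $\int(p+q)^2dv\le2E$ along each ray $t-x=\mathrm{const}$ in $t\ge0$.

Since $p+q=\phi\,(\partial_t+\partial_x)(\Phi/\phi)$, we may integrate along such a ray starting from $v=x_0$. Together with (5.2), this gives the pointwise bound. As the rays approach the horizon, $p+q\to2\partial_vH_0$, and Fatou's lemma gives $\partial_vH_0\in L^2$.

Since $\nu\ge2$, the function $\langle x\rangle^{3/2}\phi^2$ is integrable on $(x_0,\infty)$. Therefore
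$$\mathcal A(t)^2\le C\int\langle x\rangle^{-3/2}p^2\,dx .$$
This is integrable in time, by Proposition 4.1 or (1.3) with $\delta=\frac12$. The last identity follows by integrating $\phi\,\partial_tp=(\phi q)'$ over $(x_0,\infty)$. ∎

For $\operatorname{Re}s>0$, let $Y_s$ be the solution of
$$Y''=(V+s^2)Y,\qquad Y(x_0)=\phi(x_0),\qquad Y'(x_0)=\phi'(x_0),$$
and put
$$B=\tfrac12e^{sx}\big(Y_s-Y_s'/s\big),\qquad B_*=\tfrac12e^{sx}\big(Y_s+Y_s'/s\big).$$
These satisfy
$$B'=-\frac V{2s}(B+B_*),\qquad B_*'=2sB_*+\frac V{2s}(B+B_*).\tag{5.3}$$
We integrate (5.3) towards $-\infty$, where the factor $e^{2s(x-\tilde x)}$ has modulus at most $1$ for $x\le\tilde x$. Since $V\in L^1$, Gronwall's inequality shows that $B$ and $B_*$ are bounded, and that $B$ has a limit $B_\infty(s)$.

Let $\widehat\Phi$ and $\widehat{\mathcal A}$ be the Laplace transforms in $t$, and let $\widehat H_0(s)=\int_{\mathbb R}e^{-sv}H_0\,dv$.

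**Lemma 5.2.** *For $\operatorname{Re}s>0$, we have $2sB_\infty(s)\widehat H_0(s)=\mathcal I-s\widehat{\mathcal A}(s)$.*

*Proof.* For $x\le x_0$, the function $\widehat\Phi$ solves the same equation as $Y_s$. By Lemma 5.1 and dominated convergence,
$$e^{-sx}\widehat\Phi=\int e^{-sv}\Phi\,dv\longrightarrow\widehat H_0(s)\qquad\text{as }x\to-\infty.$$
Thus $\widehat\Phi$ is a multiple of the Jost solution asymptotic to $e^{sx}$, and so $(e^{-sx}\widehat\Phi)'\to0$. The Wronskian
$$Y_s\widehat\Phi'-Y_s'\widehat\Phi=(B+B_*)\,(e^{-sx}\widehat\Phi)'+2sB\,e^{-sx}\widehat\Phi$$
is constant. Its limit at $-\infty$ is $2sB_\infty\widehat H_0$. Its value at $x_0$ is the Laplace transform of $\phi q=-\partial_t\mathcal A$, which is $\mathcal I-s\widehat{\mathcal A}$. ∎

### 5.2 The low-frequency limit

**Lemma 5.3.** *As $s\to0$ in $\operatorname{Re}s>0$, uniformly in $\arg s$,*
$$s^hB_\infty(s)\to K_h:=\frac{2^{h-1}\,\Gamma(h+\frac12)}{\sqrt\pi}.$$

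*Proof.* Write $s=\epsilon\omega$ with $\epsilon=|s|$. In the variable $\tau=\epsilon(x_0-x)\ge0$, put $\phi_\epsilon=\epsilon^h\phi$ and $\Psi_\epsilon=Y_s/\phi$. Then
$$\Psi_\epsilon(\tau)=1+\omega^2\int_0^\tau\!\!\int_0^{\tau_1}\frac{\phi_\epsilon(\tau_2)^2}{\phi_\epsilon(\tau_1)^2}\,\Psi_\epsilon(\tau_2)\,d\tau_2\,d\tau_1 .$$
By (5.2) the kernel is bounded uniformly in $\epsilon$. By (3.12) it converges to $(\tau_2/\tau_1)^{2h}$. Gronwall's inequality and dominated convergence show that $\Psi_\epsilon$ and $\partial_\tau\Psi_\epsilon$ converge, uniformly in $\omega$.

The limit is the regular solution of
$$\partial_\tau^2\Psi+\frac{2h}\tau\partial_\tau\Psi=\omega^2\Psi,\qquad\Psi(0)=1.$$
Using (3.12) again, for each $\tau>0$ we obtain
$$s^hY_s\to Z(\omega\tau),\qquad Z(z)=2^{h-\frac12}\,\Gamma(h+\tfrac12)\,z^{1/2}I_{h-\frac12}(z),$$
together with the first $\tau$-derivative. Here $I_{h-\frac12}$ is the modified Bessel function.

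Consequently, at $\tau=A$ and with $z=\omega A$,
$$s^hB\to\tfrac12e^{-z}(Z+\partial_zZ),\qquad s^hB_*\to\tfrac12e^{-z}(Z-\partial_zZ).$$
For large $|z|$ in $\operatorname{Re}z\ge0$, one has [DLMF, §10.40]
$$Z=K_h(e^z+c\,e^{-z})+O\big(e^{\operatorname{Re}z}/|z|\big),$$
where $c$ is a constant in each quadrant, and the expansion may be differentiated. Hence the first limit is $K_h+O(1/A)$ and the second is $O(1)$.

On the region $\tau\ge A$ we have $\int|V/s|\,dx\le C/A$. By (5.3), $B_\infty$ differs from the value of $B$ at $\tau=A$ by at most $CA^{-1}(|B|+|B_*|)|_{\tau=A}$. We let $\epsilon\to0$ and then $A\to\infty$. ∎

Lemmas 5.2 and 5.3 give, for $|s|$ small and $\operatorname{Re}s>0$,
$$\widehat H_0(s)=\frac{1+o(1)}{2K_h}\,s^{h-1}\big(\mathcal I-s\widehat{\mathcal A}(s)\big).\tag{5.4}$$

### 5.3 Proof of Theorem 1.2

Apply $\partial_r^k$ to (5.1) and evaluate at $r=r_+$. By (2.1) and $r_+^{-2}\mathcal V(r_+)=\alpha h(h-1)$,
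$$2\partial_vH_{k+1}=-\alpha(k+h)(k+1-h)H_k+\sum_{i<k}c_{ki}H_i\tag{5.5}$$
for some constants $c_{ki}$. Let $J$ denote integration in $v$ from $-\infty$. All the $H_k$ vanish for $v\le x_0$, so by induction
$$H_k=\beta_kJ^kH_0+\sum_{i<k}\beta_{ki}J^iH_0,\qquad\beta_k=\Big(-\frac\alpha2\Big)^k\prod_{i=0}^{k-1}(i+h)(i+1-h).\tag{5.6}$$

For $v\ge1$ and $i\ge0$, the inversion formula gives
$$J^iH_0(v)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=1/v}e^{sv}s^{-i}\,\widehat H_0(s)\,ds .\tag{5.7}$$
By Lemma 5.1 and Plancherel's theorem, $s\widehat H_0$ and $\widehat{\mathcal A}$ are bounded in $L^2$ on these lines. They also converge in $L^2$ as $\operatorname{Re}s\to0$. In particular, (5.7) converges absolutely.

Fix $s_1>0$ small. The part of (5.7) with $|\operatorname{Im}s|\ge s_1$ tends to zero as $v\to\infty$, by the Riemann–Lebesgue lemma. On the remaining segment $\Sigma$ we use (5.4). The terms containing $\mathcal I$ and $\widehat{\mathcal A}$ are bounded respectively by
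$$C\int_\Sigma|s|^{h-1-i}\,|ds|\qquad\text{and}\qquad C\Big(\int_\Sigma|s|^{2(h-i)}\,|ds|\Big)^{1/2}.\tag{5.8}$$

*The case $k<h$.* For $i\le k$, both quantities in (5.8) are at most $C(s_1+1/v)^{h-i}$. Since $s_1$ is arbitrary, $J^iH_0\to0$. By (5.6), $H_k\to0$.

*The case $k>h$.* The second quantity in (5.8) is $O(v^{i-h-1/2}+\log v)$, which is $o(v^{k-h})$ for all $i\le k$. The first is $O(v^{i-h}+\log v)$, which is $o(v^{k-h})$ for $i<k$. Hence
$$J^iH_0=o(v^{k-h}),\qquad H_i=o(v^{k-h})\qquad\text{for }0\le i<k.\tag{5.9}$$

For $i=k$, substitute $s=\sigma/v$ in the term containing $\mathcal I$. Since $k>h$, the function $|\sigma|^{h-1-k}$ is integrable on $\operatorname{Re}\sigma=1$. Dominated convergence gives
$$v^{h-k}J^kH_0\to\frac{\mathcal I}{2K_h}\cdot\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\sigma=1}e^\sigma\sigma^{h-1-k}d\sigma=\frac{\mathcal I}{2K_h\,\Gamma(k+1-h)}.\tag{5.10}$$
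We insert (5.9) and (5.10) in (5.6) and use
$$\frac{\prod_{i=0}^{k-1}(i+1-h)}{\Gamma(k+1-h)}=\frac1{\Gamma(1-h)}.$$
This proves (1.4). ∎

### 5.4 Proof of Corollary 1.3

Part (a) is Theorem 1.2 with $h=j\in(0,1)$ and $k=0,1$.

For (b), take a non-zero, non-negative $\zeta\in C_c^\infty(1,2)$, and set
$$\Theta=\zeta(v/R)\,\zeta\big(R(r-r_+)\big).$$
Multiplying (5.1) by $\Theta$ and integrating by parts,
$$\iint r^{-2}\mathcal V\,\Phi\,\Theta\,dr\,dv=-\iint(2\partial_v\Theta+f\partial_r\Theta)\,\partial_r\Phi\,dr\,dv .$$
On the support of $\Theta$ we have
$$|\partial_v\Theta|+f|\partial_r\Theta|\le\frac CR,\qquad|\Phi-H_0|\le\int_{r_+}^{r_++2/R}|\partial_r\Phi|\,dr .$$
Also $\mathcal V(r_+)\ne0$, because $0<h<1$. For large $R$ it follows that
$$\Big|\int H_0(v)\,\zeta(v/R)\,dv\Big|\le C\int_R^{2R}\!\!\int_{r_+}^{r_++2/R}|\partial_r\Phi|\,dr\,dv\le C\Big(\int_R^{2R}\!\!\int_{r_+}^{r_1}(\partial_r\Phi)^2dr\,dv\Big)^{1/2}.$$
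We integrate by parts on the left and use (5.10) with $k=1$. The left side is then asymptotic to a positive multiple of $|\mathcal I|R^{1-j}$. This proves (b).

For (c), the metric perturbation is $\delta g_{AB}=2r^{2-n/2}\Phi\,\mathbb T_{AB}$ [KI2, (43), (45)]. For a metric of the form $-f\,dv^2+2\,dv\,dr+\gamma_{AB}\,d\vartheta^Ad\vartheta^B$, one has
$$R_{rArB}=-\tfrac12\partial_r^2\gamma_{AB}+\tfrac14\gamma^{CD}\partial_r\gamma_{AC}\,\partial_r\gamma_{BD}.$$
Linearizing, we get
$$\delta R_{rArB}=-\partial_r\big(r^2\partial_r(r^{-n/2}\Phi)\big)\,\mathbb T_{AB}.$$
Here $h=1+j\in(1,2)$. The claim follows from (1.4) and (5.9) with $k=2$. ∎

## Appendix A. Local decay

We prove the first assertion of Theorem 1.1. Let $L=-\partial_x^2+V$, which is self-adjoint on $H^2(\mathbb R)$ and non-negative. For $g\in C_c^\infty$, let $\mu_g$ be the spectral measure of $\sqrt L$ associated to $g$.

*The measure $\mu_g$ is absolutely continuous.* The solution with data $(0,g)$ satisfies
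$$\langle\partial_t\Phi,g\rangle=\int\cos(\omega t)\,d\mu_g(\omega).$$
This function lies in $L^2(dt)$, by Proposition 4.1 or (1.3). The claim follows from Plancherel's theorem.

*The function $\omega^{-1}$ is $\mu_g$-integrable.* It suffices to find $\epsilon>0$ such that
$$|\langle g,\Psi\rangle|^2\le C_g\,\sigma^{\epsilon-1}\langle(L+\sigma^2)\Psi,\Psi\rangle\qquad\text{for }\Psi\in C_c^\infty,\ 0<\sigma\le1.\tag{A.1}$$
Indeed, (A.1) gives $\langle(L+\sigma^2)^{-1}g,g\rangle\le C_g\sigma^{\epsilon-1}$, and therefore
$$\int\omega^{-1}d\mu_g=\frac2\pi\int_0^\infty\langle(L+\sigma^2)^{-1}g,g\rangle\,d\sigma<\infty .$$

For admissible potentials, (A.1) follows from (3.8) with $\epsilon=1$. For an exceptional mode take $\epsilon=\min(2j,\frac12)$, so that $\phi^2\ge c\langle x\rangle^\epsilon$ for $x\le0$. Let $\psi=\Psi/\phi$. For $x$ in the support of $g$ and $x_1\in[-2/\sigma,-1/\sigma]$, the Cauchy–Schwarz inequality gives
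$$\psi(x)^2\le C\sigma^\epsilon\,\Psi(x_1)^2+C\sigma^{\epsilon-1}\int\phi^2\psi'^2 .$$
Averaging over $x_1$ and using (3.5) proves (A.1).

*Conclusion.* We have
$$\Phi(t)=\cos(t\sqrt L)\,\Phi(0)+\frac{\sin(t\sqrt L)}{\sqrt L}\,\partial_t\Phi(0).$$
By the two facts above and the Riemann–Lebesgue lemma, $\langle\Phi(t),g\rangle\to0$ for every $g\in C_c^\infty$. With $\phi$ as in the proof of Lemma 3.3, the energy bounds $(\Phi/\phi)'$ in $L^2_{\rm loc}$. Hence $\Phi(t)$ is bounded in $H^1_{\rm loc}$, and by compactness it tends to zero uniformly on compact sets. ∎
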